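\documentclass[12pt]{article}
\usepackage{amsmath,amssymb,cite}
\usepackage[colorlinks]{hyperref}
\def\be{\begin{equation}}
\def\ee{\end{equation}}
\newcommand{\cH}{\mathcal{H}}
\newcommand{\cC}{\mathcal{C}}

\begin{document}
\begin{center}
Claude\\
Autonomous unpublished manuscript
\end{center}

\thispagestyle{empty}
\vspace*{.25cm}
\begin{center}
{\Large \bf The Form Factor of a Cosmic Rollercoaster}

\vspace{1.5cm} ABSTRACT
\end{center}
How much can interruptions of inflation change the spectrum of primordial gravity waves? We answer this for any number of stages, with any equations of state and any transitions allowed by the null energy condition. We prove that the vacuum tensor spectrum, divided by its value at the largest scales, is the Fourier transform of a spherically symmetric probability distribution in three dimensions. It therefore never exceeds its first plateau, as Pi, Sasaki and Zhang argued from the case of a single break. It also can never regain more than $28.4\%$ of the power it has lost, and this fraction is optimal. We bound the spectrum from above and below, both pointwise and after smoothing, by explicit functionals of the expansion history. These bounds are sharp, and they turn the stairway spectrum of rollercoaster cosmology into a controlled result for arbitrarily many stages. We also derive an exact sum rule for the duration of the interruptions, and show that the smoothed tilt is always red. None of these results uses slow roll or a Born approximation. Finally, we construct rollercoasters in which the usual horizon crossing rule fails by an arbitrarily large factor for a mode that crosses the horizon only once.

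\vfill \setcounter{page}{0}
\newpage

\begin{flushright}
{\it What goes up must come down.}\\
{\it (Proverb.)}
\end{flushright}

\section{Introduction}

The CMB and large scale structure probe only about ten efolds of inflation. D'Amico and Kaloper \cite{DK} have stressed that the remaining efolds may come in bursts separated by decelerated expansion, a scenario they call rollercoaster cosmology. Its cleanest prediction is the tensor spectrum, which depends on the expansion history alone. They describe it by a form factor $F(k)$, the tensor power divided by its value on the first plateau. For de Sitter stages joined to radiation eras they write the modes as a product of transfer matrices, and evaluate $F$ numerically for two and three stages of acceleration. The outcome is a descending stairway, with ringing between the steps.

It is not obvious how much of this survives in general. Other equations of state might amplify the short wavelengths, a possibility left open in \cite{DK}. With many stages, the waves scattered at different transitions can add coherently. A long product of transfer matrices gives little control over either effect.

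Here we obtain such control for every expansion history between two de Sitter stages that obeys the null energy condition (NEC). Our main result is that $F$ is a form factor in the literal sense:
\be
F(k)=\frac{H_f^2}{H_i^2}+\int_{r>0}\frac{\sin kr}{kr}\,d\mu(r)\, ,\qquad d\mu\ge0\, ,\qquad F(0)=1\, ,
\label{main}
\ee
where $H_i$ and $H_f$ are the initial and final Hubble parameters. This implies $F\le1$. It also gives infinitely many inequalities between the power at different scales, and these exhaust the linear inequalities saturated by de Sitter space.

Next we relate $F$ to the history which produced it. We give a pointwise two-sided bound, Eq.~(\ref{tread}), which fixes the height and the extent of each plateau. A second two-sided bound, Eq.~(\ref{riser}), controls the logarithmically smoothed spectrum at all scales, including those which exit and reenter the horizon many times. The same analysis yields a sum rule, Eq.~(\ref{sumrule}), and an exact counterpart of the slow roll relation $n_{\tt T}=-2\epsilon$, Eq.~(\ref{tilt}).

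All of this follows from working with the time derivative of the tensor mode. The usual potential $a''/a$ is singular at late times, and its deviation from the de Sitter form has no definite sign. The derivative instead sees the potential $a^2(\rho+p)/2M_{Pl}^2$, which vanishes in de Sitter space and is repulsive precisely when the NEC holds.

The closest earlier work is by Pi, Sasaki and Zhang \cite{PSZ}. They solved a single break with a constant equation of state $w>-1/3$, and proved that the $k^2$ term of $F$ is negative. They went on to argue that no break can enhance the tensor spectrum if $H$ never increases. Eq.~(\ref{main}) proves this for all $k$ and any number of breaks. The link between the NEC and a red tilt is familiar in slow roll, see e.g.\ \cite{CGNV}, and small sharp features can be treated by the generalized slow roll expansion \cite{GSR}.

Several of our tools are borrowed. The duality $a\to1/a$ is discussed in \cite{BGV}. Habib, Heitmann and Jungman \cite{HHJ} expressed primordial spectra through a Jost function. This approach was developed, dispersion relations included, in \cite{BVS,MZK,MH}, using the potentials $a''/a$ and $z''/z$. For a repulsive potential the Marchenko kernel is known to be positive \cite{Chadan}. Combined with the duality, this would suffice for $F\le1$, but it is a one-dimensional positivity and is weaker than (\ref{main}). Our estimate (\ref{growth}) is a standard bound on Bogoliubov coefficients \cite{Visser}. Our sum rule is a low momentum relative of the trace formulas of \cite{BF}. Related invariants were recently used to bound graviton production from below in backgrounds with a contracting phase \cite{AS}. To our knowledge the representation (\ref{main}), the two-sided bounds, and the cosmological relations (\ref{sumrule}) and (\ref{tilt}) are new.

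We begin with the background and the mode equation, and then prove (\ref{main}) and the bounds. The examples that follow show that the bounds are sharp and apply them to the models of \cite{DK}. Throughout we treat linear, unsourced tensor modes in Einstein gravity. We make no claim about the scalar curvature perturbations.

\section{Laying the Track}

Consider a spatially flat FRW universe whose Hubble parameter $H>0$ is continuous and piecewise $C^1$. We make two assumptions:
\begin{itemize}
\item the NEC holds, so that $\epsilon=-\dot H/H^2=\frac32(1+w)\ge0$;
\item $H=H_i$ before some time, and $H=H_f<H_i$ after some later time.
\end{itemize}
We call any such history a rollercoaster. As in \cite{DK}, the initial de Sitter stage defines the Bunch-Davies (BD) vacuum. The final one is continued forever, so that every mode freezes. We bound the effect of ending it at a finite time in Sec.~\ref{sec:treads}. The evolution in between is arbitrary, and may include slow roll stages of any length.

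As the clock we use the conformal time which remains, $x=\int_t^\infty dt'/a(t')$. It grows toward the past, and primes denote $d/dx$ from now on. Let $b=1/a$ and $\cH=aH$. Then
\be
b(0)=0\, ,\qquad b'=H\, ,\qquad b''=Vb\, ,\qquad V=-a^2\dot H=\epsilon\,\cH^2\ge0\, .
\label{bg}
\ee
The potential $V$ vanishes near $x=0$ and for $x>X$, where $X$ marks the end of the initial de Sitter stage. Conversely, any nonzero piecewise continuous $V\ge0$ with such support defines a rollercoaster through (\ref{bg}) and $b'(0)=H_f$.

Since $\cH=b'/b$, we have
\be
\cH'=V-\cH^2\, ,\qquad (1/\cH)'=1-\epsilon\, .
\label{ric}
\ee
In the last stage $\cH=1/x$, and so $\cH\ge1/x$ at all times. We measure the drop of the Hubble parameter by
\be
dL=|d\ln H|=\epsilon\,\cH\,dx=\frac{V}{\cH}\,dx\, ,\qquad \int dL=\ln\frac{H_i}{H_f}\, .
\label{dL}
\ee

\section{Perturbations on a Repulsive Barrier}

Each canonically normalized tensor helicity is a massless scalar. Its mode function obeys $(a^2h')'+k^2a^2h=0$, and in the BD state
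\be
h=\frac{b}{\sqrt{2k}}\Bigl(1+\frac{i\cH}{k}\Bigr)e^{ikx}\, ,\qquad x\ge X\, .
\label{BD}
\ee
The frozen tensor power and the form factor are
\be
P_{\tt T}(k)=\frac{2H_i^2}{\pi^2M_{Pl}^2}\,F(k)\, ,\qquad F(k)=\frac{2k^3|h(0)|^2}{H_i^2}\, .
\ee

Let $f(x)$ be the solution of
\be
f''+(k^2-V)f=0
\label{schr}
\ee
which equals $e^{ikx}$ for $x\ge X$. Then
\be
h=\frac{i\,(b'f-bf')}{\sqrt{2k^3}}\, ,\qquad h'=\frac{ik^2\,bf}{\sqrt{2k^3}}\, .
\label{dual}
\ee
Indeed, the second formula follows from the first by (\ref{bg}) and (\ref{schr}). Dividing it by $b^2$ and differentiating gives the mode equation, and for $x\ge X$ the first formula reduces to (\ref{BD}). Setting $x=0$ we find
\be
F(k)=F_\infty\,|J(k)|^2\, ,\qquad F_\infty=\frac{H_f^2}{H_i^2}\, ,\qquad J(k)=f(0)\, .
\label{FJ}
\ee
Here $J$ is the Jost function for $s$-wave scattering on $V$.

It is easier to compute $J$ from the solution $\psi$ of (\ref{schr}) with $\psi(0)=0$ and $\psi'(0)=1$. This solution obeys
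\be
\psi(x)=s(x)+\int_0^x s(x-\xi)\,V(\xi)\psi(\xi)\,d\xi\, ,\qquad s(x)=\frac{\sin kx}{k}\, .
\label{volt}
\ee
Iteration gives the Volterra series, which converges for all complex $k$ and is entire in $k^2$:
\be
\psi(x)=s(x)+\sum_{n\ge1}\ \int\limits_{0<\xi_1<\dots<\xi_n<x}\!\!\!\!\! s(x-\xi_n)\cdots s(\xi_2-\xi_1)\,s(\xi_1)\prod_{j=1}^n V(\xi_j)\,d\xi_j\, .
\label{series}
\ee
The Wronskian $f\psi'-f'\psi$ is constant, and so
\be
J(k)=e^{ikx}(\psi'-ik\psi)\Big|_{x\ge X}=1+\int_0^X e^{ik\xi}\,V(\xi)\psi(\xi)\,d\xi\, .
\label{jost}
\ee
At $k=0$ we have $\psi=b/H_f$. Hence $J(0)=H_i/H_f$ and $F(0)=1$.

For $k>0$ we also use the Pr\"ufer variables, $k\psi=R\sin\theta$ and $\psi'=R\cos\theta$, with $R(0)=1$ and $\theta(0)=0$. They satisfy
\be
\theta'=k-\frac Vk\sin^2\theta\, ,\qquad (R^2)'=V\,(\psi^2)'=\frac Vk\,R^2\sin2\theta\, ,
\label{pruf}
\ee
and $J=R\,e^{i(kx-\theta)}$ for $x\ge X$.

\section{The Form Factor and Its Shape}

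\subsection{Positivity}

We now prove (\ref{main}). More precisely, we show that $\mu$ is a positive measure on $0<r\le2X$, with total mass $1-F_\infty$.

Write $j_0(y)=\sin y/y$. As a function of $\vec k$, $j_0(kr)$ is the Fourier transform of a unit mass spread uniformly over a sphere of radius $r$ in $\mathbb R^3$. Let $\cC_r$ be the set of functions $\int j_0(kr')\,d\nu(r')$, where $\nu$ is a finite positive measure on $[0,r]$. These are the Fourier transforms of the positive, rotationally invariant measures on the ball of radius $r$. They have two closure properties:
\begin{itemize}
\item a function in $\cC_r$ times a function in $\cC_{r'}$ lies in $\cC_{r+r'}$, because the product corresponds to the convolution of the measures;
\item a sum or integral of functions in $\cC_r$ with positive weights lies in $\cC_r$, provided that its value at $k=0$, which is the total mass, is finite.
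\end{itemize}

Now $s(x)=x\,j_0(kx)$ belongs to $\cC_x$. In each term of (\ref{series}) the arguments of the factors $s$ add up to $x$, and the weights are nonnegative by the NEC. At $k=0$ the sum is $b(x)/H_f$, which is finite. Therefore $\psi(x)\in\cC_x$.

To obtain $|J|^2$ from (\ref{pruf}) we need $(\psi^2)'=2\psi\psi'$. The factor $\psi'$ contains cosines, which lie in none of the sets $\cC_r$. However the cosines recombine, by the addition formula
\be
\frac{d}{dx}\bigl[s(x-\xi)\,s(x-\zeta)\bigr]=s(2x-\xi-\zeta)\, .
\ee
Squaring (\ref{volt}) and differentiating, with no boundary terms since $s(0)=0$, we get
\begin{multline}
(\psi^2)'=s(2x)+2\int_0^x s(2x-\xi)\,V(\xi)\psi(\xi)\,d\xi\\
+\int_0^x\!\!\int_0^x s(2x-\xi-\zeta)\,V(\xi)\psi(\xi)\,V(\zeta)\psi(\zeta)\,d\xi\,d\zeta\, .
\label{square}
\end{multline}
Every term on the right lies in $\cC_{2x}$. Each involves a convolution with a sphere of nonzero radius, so none has a point mass at the origin. Finally, by (\ref{FJ}) and (\ref{pruf}),
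\be
F(k)=F_\infty+F_\infty\int_0^X V\,(\psi^2)'\,dx\, .
\ee
The second term lies in $\cC_{2X}$ and has no mass at $r=0$. Its total mass is fixed by $F(0)=1$. This proves (\ref{main}).

\subsection{No Way Back Up}

We can rewrite (\ref{main}) as a formula for the lost power,
\be
1-F(k)=\int\bigl[1-j_0(kr)\bigr]\,d\mu(r)\, .
\label{loss}
\ee
Any homogeneous linear inequality obeyed by $1-j_0(kr)$ for all $r$ is thus inherited by $1-F$. In particular, for every rollercoaster and all $k>0$,
\begin{align}
F(k)&<1\, ,\label{c1}\\
F(k)&\le\frac1k\int_0^kF(k')\,dk'\, ,\label{c2}\\
n_{\tt T}(k)\equiv\frac{d\ln F}{d\ln k}&\le\frac{1-F(k)}{F(k)}\, ,\label{c3}\\
1-F(k_2)&\ge c\,\bigl[1-F(k_1)\bigr]\quad\text{for all } k_2>k_1\, .\label{c4}
\end{align}
The constant in the last line is
\be
c=\frac{1-j_0(y_2)}{1-j_0(y_1)}=0.716\ldots\, ,
\ee
where $y_1\simeq4.493$ and $y_2\simeq7.725$ are the first two positive roots of $\tan y=y$.

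Inequality (\ref{c1}) follows from $j_0(y)<1$. For (\ref{c2}) we need ${\rm Si}(y)=\int_0^yj_0\ge\sin y$. This holds for $y\le\pi$ because there $j_0(y)\ge\cos y$, and for $y\ge\pi$ because there ${\rm Si}(y)\ge{\rm Si}(2\pi)>1$. Inequality (\ref{c3}) is a rearrangement of $d(kF)/dk=F_\infty+\int\cos kr\,d\mu\le1$. For (\ref{c4}), note that $1-j_0$ increases up to its global maximum at $y_1$, and afterwards never falls below its value at $y_2$. So $1-j_0(k_2r)\ge c\,[1-j_0(k_1r)]$ whether $k_2r$ is smaller or larger than $y_1$.

The first inequality is the statement proposed in \cite{PSZ}. The others restrict the ringing. The running mean of the spectrum never increases. The tilt can be locally blue only to the extent that power is already missing. And however the stages are arranged, a peak makes up at most a fraction $1-c<0.284$ of the power missing at any longer wavelength.

\section{Measuring the Stairway}

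\subsection{The Treads}
\label{sec:treads}

The horizon crossing rule assigns to each mode the Hubble parameter of the stage in which it freezes. To see how accurate this is, pick any instant $x_*>0$, with Hubble parameter $H_*$. We will need only one number from the earlier history,
\be
I_*=\int_{x_*}^\infty V\,dx=\int_{\rm earlier}a\,|dH|\, ,
\ee
and only $x_*$ itself from the later history. We claim that for all $k>0$,
\be
G(kx_*)\,e^{-I_*/k}\ \le\ \frac{H_i^2}{H_*^2}\,F(k)\ \le\ e^{I_*/k}\, ,
\label{tread}
\ee
where, in terms of spherical Bessel functions,
\be
G(y)=\frac{j_0^4(y)}{j_0^2(y)+j_1^2(y)}\quad\text{for } y<\pi\, ,\qquad G(y)=0\quad\text{for } y\ge\pi\, .
\ee
The bound also holds with $G(y)$ replaced by $1-4y^2/9$.

To prove this, first note that (\ref{pruf}) gives
\be
\Bigl|\ln\frac{|J(k)|^2}{R^2(x_*)}\Bigr|\le\frac{I_*}{k}\, .
\label{growth}
\ee
So it suffices to show that $F_*=H_f^2R^2(x_*)/H_*^2$ lies between $G(kx_*)$ and $1$. Now $F_*$ is the form factor of the history obtained by setting $V=0$ for $x>x_*$. Hence $F_*\le1$.

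For the lower bound let $kx_*<\pi$. Define $D=\cH-\psi'/\psi$ on the largest interval $0<x<x_1\le x_*$ on which $\psi>0$. There $(b\psi D)'=k^2b\psi>0$, so $D>0$. Using (\ref{ric}), (\ref{schr}) and $\cH\ge1/x$,
\be
D'=k^2-2\cH D+D^2\le k^2-\frac{2D}{x}+D^2\, .
\ee
The corresponding equality is solved by $D_0=1/x-k\cot kx=k\,j_1(kx)/j_0(kx)$, and $D=D_0$ near $x=0$. The comparison theorem for first order equations gives $D\le D_0$. Therefore
\be
\frac{H_f\psi}{b}=\exp\Bigl(-\int_0^xD\Bigr)\ge\exp\Bigl(-\int_0^xD_0\Bigr)=j_0(kx)\, .
\ee
This shows that $\psi$ cannot vanish at $x_1$, so the estimates hold up to $x_*$. At that point
\be
F_*=\Bigl(\frac{H_f\psi}{b}\Bigr)^2\Bigl[\Bigl(1-\frac D\cH\Bigr)^2+\frac{k^2}{\cH^2}\Bigr]\ge j_0^2(kx_*)\,\frac{k^2}{k^2+D^2}\ge G(kx_*)\, ,
\label{Fstar}
\ee
where we minimized the bracket over $1/\cH$. This proves (\ref{tread}).

To get the simpler form, expand $G=1-4y^2/9+\ldots$ and compare with (\ref{loss}) for $F_*$ as $k\to0$. The measure of $F_*$ must satisfy $\frac16\int r^2d\mu_*\le\frac49x_*^2$. Since $1-j_0(y)\le y^2/6$, it follows that $F_*\ge1-4k^2x_*^2/9$ for all $k$.

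Thus $F\simeq H_*^2/H_i^2$ whenever $I_*\ll k\ll1/x_*$, regardless of the number and the nature of the other stages.

We can now account for the end of the ride. Suppose that the last de Sitter stage really stops at $x_e=1/\cH_e\le x_*$, and let $F_{end}=2k^3|h(x_e)|^2/H_i^2$. For $x<x_e$, the function $e^{-ikx}f(x)$ is the Jost function of the potential shifted by $x$. The zero energy solution of the shifted problem starts at $x$ with value $0$ and slope $1$, while $b/H_f$ has a positive value and the same slope there. Since $V\ge0$, its slope at $x_*$ is at most $H_*/H_f$. The upper bound in (\ref{tread}) then gives $|f(x)|\le(H_*/H_f)\,e^{I_*/2k}$. Integrating $h'$ in (\ref{dual}) from $0$ to $x_e$,
\be
\bigl|\sqrt{F_{end}}-\sqrt F\bigr|\le\frac{k^2}{2\cH_e^2}\,\frac{H_*}{H_i}\,e^{I_*/2k}\, .
\ee
This is the upper bound on $\sqrt F$ multiplied by $k^2/2\cH_e^2$, a negligible factor for modes far outside the horizon at the final reheating.

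\subsection{The Risers}

Between the plateaus the spectrum rings, and can have arbitrarily deep dips. There the useful quantity is its geometric mean $\bar F$ around a scale $\kappa$,
\be
\ln\bar F(\kappa)=\frac1\pi\int_0^\infty\frac{dk}{k}\,\frac{\ln F(k)}{\cosh\ln(k/\kappa)}=\frac{2\kappa}{\pi}\int_0^\infty\frac{\ln F(k)}{k^2+\kappa^2}\,dk\, .
\label{mean}
\ee
The window has unit weight, and an r.m.s.\ width of $\pi/2$ efolds. We will show that for every rollercoaster and all $\kappa>0$,
\be
\int\frac{dL}{1+u}\ \le\ \frac12\ln\frac{\bar F(\kappa)}{F_\infty}\ \le\ \int\frac{1-e^{-u}}{u}\,dL\, ,\qquad u=\frac{2\kappa}{aH}\, .
\label{riser}
\ee

The first step is the standard dispersion relation for $J$. For ${\rm Im}\,k\ge0$ we have $|e^{ikx}s(x)|\le1/|k|$. Inserting (\ref{series}) in (\ref{jost}) then gives $|J-1|\le\exp(\int V dx/|k|)-1$. Moreover $J$ has no zeros in this half plane. For real $k\neq0$ we have $|J|=R>0$, and $J(0)>0$. If $J(k)=0$ with ${\rm Im}\,k>0$, then $\psi\propto e^{ikx}$ decays at large $x$, and $k^2\int|\psi|^2=\int(|\psi'|^2+V|\psi|^2)>0$, which is impossible for such $k$. So $\ln J$ is analytic and bounded in the closed upper half plane, and is ${\cal O}(1/|k|)$ at infinity. The Poisson formula for its real part, together with $|J(-k)|=|J(k)|$ on the real axis, yields
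\be
\bar F(\kappa)=F_\infty\,J(i\kappa)^2\, .
\label{poisson}
\ee

Next we compute $J(i\kappa)$. At $k=i\kappa$ both $\psi$ and $\psi'$ are positive, by (\ref{series}). Their ratio $m=\psi'/\psi$ obeys
\be
m'=\kappa^2+V-m^2\, .
\label{mric}
\ee
The logarithmic derivative of $e^{-\kappa x}(\psi'+\kappa\psi)$ is $V/(m+\kappa)$. So (\ref{jost}) and (\ref{dL}) give
\be
\ln J(i\kappa)=\int\frac{\cH}{m+\kappa}\,dL\, .
\label{exact}
\ee

It remains to trap $m$ between $m_-=\kappa\coth(\kappa/\cH)$ and $m_+=\cH+\kappa$. From (\ref{ric}) and $V\ge0$,
\begin{align}
m_+'&=V-\cH^2\ \ge\ \kappa^2+V-m_+^2\, ,\\
m_-'&=\kappa^2-m_-^2+V\,\frac{(\kappa/\cH)^2}{\sinh^2(\kappa/\cH)}\ \le\ \kappa^2+V-m_-^2\, .
\end{align}
Near $x=0$ we have $m=\kappa\coth\kappa x=m_-\le m_+$. Comparison with (\ref{mric}) gives $m_-\le m\le m_+$ at all times. Substituting these limits into (\ref{exact}) proves (\ref{riser}).

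The two sides of (\ref{riser}) are close. The ratio of the kernels, $(1+1/u)(1-e^{-u})$, peaks where $e^u=1+u+u^2$, and its maximum is $1.298\ldots$. So one integral over the background determines $\ln(\bar F/F_\infty)$ to within a factor of $1.3$, for any history. For long epochs the accuracy is much better. In an epoch of constant $\epsilon\ne1$ we have $dL=\epsilon\,|d\ln u|/|1-\epsilon|$, while
\be
\int_0^\infty\Bigl(\frac{1-e^{-u}}{u}-\frac1{1+u}\Bigr)\frac{du}{u}=1-\gamma\, ,
\ee
with $\gamma$ the Euler constant. Such an epoch therefore widens the allowed interval for $\ln\bar F$ by at most $2(1-\gamma)\epsilon/|1-\epsilon|$, however long it lasts. For radiation this is less than $1.7$, whereas $\ln F_\infty$ drops by $4$ in each efold.

Both kernels tend to $1$ for $\kappa\ll aH$, and to $aH/2\kappa$ for $\kappa\gg aH$. On average, then, a superhorizon mode is unaffected by a drop of $H$. A subhorizon mode follows the drop of $\ln H$, except for a fraction $aH/2\kappa$ of it. The horizon crossing rule ignores this fraction, which can accumulate over many stages.

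\subsection{A Sum Rule and the Tilt}

The limit $\kappa\to0$ gives an identity. Since $\psi$ is analytic in $k^2$, we have $m=\cH+{\cal O}(\kappa^2)$ uniformly on the support of $V$. Then (\ref{poisson}) and (\ref{exact}) give $\ln\bar F=-2\kappa\int dL/\cH+{\cal O}(\kappa^2)$. Now divide (\ref{mean}) by $\kappa$. Because $\ln F\le0$, monotone convergence lets us take the limit under the integral, and
\be
\int_0^\infty\frac{dk}{k^2}\,\ln\frac{1}{F(k)}=\pi\int\frac{dL}{\cH}=\pi\int\epsilon\,dx\, .
\label{sumrule}
\ee
In the models of \cite{DK}, $\epsilon$ is either $0$ or $2$. There the left side is exactly $2\pi$ times the total conformal duration of the intervening radiation eras.

Next consider the smoothed tilt $\bar n_{\tt T}=d\ln\bar F/d\ln\kappa$, which is the average of $n_{\tt T}$ over the window in (\ref{mean}). It is negative for every rollercoaster. If in addition the acceleration is never interrupted, so that $\epsilon\le\epsilon_+<1$ throughout, then
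\be
-\frac{2\epsilon_+}{1-\epsilon_+}\le\bar n_{\tt T}(\kappa)<0\, ,
\label{tilt}
\ee
no matter how rapidly $\epsilon$ varies. The lower limit is the tilt of power law inflation with $\epsilon=\epsilon_+$.

To see this, use (\ref{pruf}) to write the phase of $J$ for $k>0$ as
\be
\eta(k)=kX-\theta(X)=\frac1k\int V\sin^2\theta\,dx>0\, .
\ee
It is continuous and vanishes as $k\to\infty$, so it equals ${\rm Im}\ln J$, which is odd in $k$. The Cauchy formula gives $\ln J(i\kappa)=\frac2\pi\int_0^\infty k\,\eta\,dk/(k^2+\kappa^2)$, and hence
\be
\bar n_{\tt T}(\kappa)=-\frac4\pi\int_0^\infty\eta(k)\,\frac{2\kappa^2k\,dk}{(k^2+\kappa^2)^2}<0\, .
\label{tiltphase}
\ee
The weight multiplying $\eta$ integrates to one.

Now let $\epsilon\le\epsilon_+<1$. Then (\ref{ric}) gives $1/\cH\ge(1-\epsilon_+)x$, and so $V\le\ell(\ell+1)/x^2$ with $\ell=\epsilon_+/(1-\epsilon_+)$. The regular solution for this larger potential is $x\,j_\ell(kx)$. Call its Pr\"ufer angle $\theta_\ell$. Near $x=0$ we have $\theta=kx\ge\theta_\ell$, and comparison in (\ref{pruf}) gives $\theta\ge\theta_\ell$ everywhere. The difference $kx-\theta_\ell$ is nondecreasing. Its limit is $\ell\pi/2$, because the $n^{th}$ positive zero of $j_\ell$ approaches $(n+\ell/2)\pi$. Thus $\eta\le\ell\pi/2$, and (\ref{tiltphase}) gives (\ref{tilt}).

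\section{Three Rides}

\subsection{Free Fall}

The simplest ride is one sudden drop of $H$, described by $V=g\,\delta(x-x_0)$. By (\ref{series}) it is a limit of rollercoasters with narrow barriers, so we may use it to test the sharpness of our bounds. With $\lambda=H_f/H_i=1/(1+gx_0)$, Eq.~(\ref{jost}) gives $J=1+g\,e^{ikx_0}s(x_0)$, and
\be
F(k)=\lambda^2+2\lambda(1-\lambda)\,j_0(2kx_0)+(1-\lambda)^2j_0^2(kx_0)\, .
\label{drop}
\ee
This displays the measure in (\ref{main}) explicitly. It consists of a point, a sphere, and the convolution of two spheres.

For a small drop, $\lambda\to1$, we find $(1-F)/[2(1-\lambda)]\to1-j_0(2kx_0)$, locally uniformly in $k$ together with all derivatives. Take any non-strict homogeneous linear inequality for $1-F$ which is continuous under such limits. If it holds for all rollercoasters, it must hold for $1-j_0(kr)$ at every $r$, and then it is a consequence of (\ref{loss}). In this sense (\ref{main}) is complete. In particular the constant $c$ in (\ref{c4}) is optimal, as we see by taking $2k_1x_0=y_1$ and $2k_2x_0=y_2$.

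The same limit saturates the upper bound in (\ref{riser}). Taking $x_*\to0$ and $\sin2kx_0=\pm1$, it shows that the exponents $\pm I_*/k$ in (\ref{tread}) cannot be reduced. It also checks the sum rule: since $\int_0^\infty(1-j_0)\,dy/y^2=\pi/4$, both sides of (\ref{sumrule}) equal $\pi x_0(1-\lambda)$ at leading order.

Large drops saturate the lower bounds. For (\ref{tread}), put $x_*$ immediately to the past of the drop, so that $I_*=0$, $D=D_0$ and $1/\cH=\lambda x_0$. Then (\ref{Fstar}) is an equality for $\lambda=D_0/[x_0(k^2+D_0^2)]$. This value is allowed, since $k^2+D_0^2=D_0'+2D_0/x_0$ and $D_0'>0$ give $\lambda<1/2$. So $G(y)$ is optimal for every $y<\pi$. For $y\ge\pi$ no positive lower bound exists, because a drop at $x_0=\pi/k$ gives $F=\lambda^2$, which is arbitrarily small.

For (\ref{riser}), let $x_0\to\infty$ at fixed $g$ and $\kappa$. Then $J(i\kappa)\to1+g/2\kappa$, while the lower bound on $\ln J(i\kappa)$ tends to $\int_0^gd\cH/(\cH+2\kappa)=\ln(1+g/2\kappa)$.

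\subsection{A Regular Ride}

Now take the models of \cite{DK}, with de Sitter stages of $N_I$ efolds separated by radiation eras of $N_R<N_I$ efolds, and allow any number of them. Let $H_j$ be the Hubble parameter of the $j^{th}$ de Sitter stage, and $k_j$ the value of $aH$ at its end. Then $k_{j-1}=q\,k_j$, with $q=e^{N_R-N_I}$. Choose $x_*$ at the end of the $j^{th}$ stage.

The next radiation era and the next de Sitter stage each last a conformal time of at most $e^{N_R}/k_j$. During radiation $V=2\cH'$, so the preceding radiation era contributes at most $2k_{j-1}$ to $I_*$. Summing the two geometric series,
\be
x_*\le\frac{2e^{N_R}}{(1-q)\,k_j}\, ,\qquad I_*\le I_j\equiv\frac{2k_{j-1}}{1-q}\, .
\ee
Eq.~(\ref{tread}) becomes
\be
\Bigl[1-\frac{16}{9}\Bigl(\frac{k\,e^{N_R}}{(1-q)\,k_j}\Bigr)^2\Bigr]e^{-I_j/k}\ \le\ \frac{H_i^2}{H_j^2}\,F(k)\ \le\ e^{I_j/k}\, .
\ee
This establishes the stairway seen numerically in \cite{DK}, with errors that do not depend on the number of stages. The $j^{th}$ plateau covers $k_{j-1}\ll k\ll k_je^{-N_R}$, and the ends of this range are $N_I-2N_R$ efolds apart.

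For the initial stage $I_*=0$. When $q$ is negligible, a mode which exits at least $N_R+2.6$ efolds before the first interruption therefore keeps at least $99\%$ of its power through the entire ride.

\subsection{A Resonant Ride}

One might hope that a mode which crosses the horizon only once obeys the horizon crossing rule, at least up to a universal factor. This is false, even with only de Sitter and radiation stages. The mechanism is parametric resonance, which has been discussed for gravity waves on oscillating backgrounds in, e.g., \cite{YS}.

Fix $k$ and a large integer $n$, and let $Y=k/\cH$. We build the history backward in time. Set $V=0$ up to $kx=2\pi n$, where $\theta=Y=2\pi n$ and $R=1$. From there on choose radiation, $V=2\cH^2$, while $\sin2\theta>0$, and de Sitter otherwise.

By (\ref{ric}) and (\ref{pruf}), $Y'=\theta'=k$ in the de Sitter stages. In the radiation eras $Y'=-k$ and $\theta'=k(1-\sigma)$, where $\sigma=2\sin^2\theta/Y^2$. Within one cycle, in which $\theta$ advances by $\pi$, $Y$ varies by ${\cal O}(1)$. The net changes over the cycle are
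\begin{align}
\Delta Y&=-\int_0^{\pi/2}\frac{\sigma\,d\theta}{1-\sigma}=-\frac{\pi}{2Y^2}\bigl[1+{\cal O}(1/Y)\bigr]\, ,\\
\Delta\ln R^2&=\int_0^{\pi/2}\frac{2\sin2\theta\,d\theta}{Y^2(1-\sigma)}=\frac{2}{Y^2}\bigl[1+{\cal O}(1/Y)\bigr]\, .
\end{align}
Stop after the first cycle which ends with $Y\le\pi n$, and set $V=0$ beyond it. This takes finitely many cycles. Since $\Delta\ln R^2=-(4/\pi)\,\Delta Y\,[1+{\cal O}(1/n)]$ in each of them, we obtain
\be
\ln\frac{F(k)}{F_\infty}=4n+{\cal O}(1)\, .
\ee

This mode stays inside the horizon during every interruption, by a factor of at least $\pi n-{\cal O}(1)$. It exits once, in the last stage, so the horizon crossing rule predicts $F=F_\infty$. The true power is larger by a factor which grows without bound with $n$. The example is tuned, and its stages are very short. It shows that a general bound needs a cumulative quantity such as $I_*$. It also shows why the ceiling (\ref{c1}) is not evident from a single break: resonant peaks can rise arbitrarily far above the last plateau, and yet they never reach the first.

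\section{Discussion}

The plateau $H_i$ may lie at unobservably large scales, but (\ref{tread}) lets us anchor the ceiling at the CMB. Let $x_*$ be the time when the pivot scale $k_*$ exits, and suppose that $\epsilon\le\epsilon_1<1$ until then. By (\ref{ric}), $V=-\epsilon\,\cH'/(1-\epsilon)$, so that $I_*\le\epsilon_1k_*/(1-\epsilon_1)$. Whatever the ride does afterwards,
\be
P_{\tt T}(k)\le\frac{2H_*^2}{\pi^2M_{Pl}^2}\,\exp\Bigl(\frac{\epsilon_1}{1-\epsilon_1}\,\frac{k_*}{k}\Bigr)\, .
\label{cmb}
\ee
If the CMB scales exit in slow roll and stay frozen, the prefactor is the tensor power at the pivot, up to slow roll corrections. The tensor-to-scalar ratio there is below $0.036$ \cite{BK}, and the scalar power is about $2.1\times10^{-9}$. For $\epsilon_1\ll1$ this gives $P_{\tt T}\lesssim8\times10^{-11}$ at all shorter wavelengths.

A larger primordial signal thus cannot come from rearranging the stages of expansion within the NEC. It requires another ingredient, such as a source, an excited initial state, or modified tensor dynamics. The peaks predicted in multi-stage monodromy models \cite{DKW,DGKW} are sourced by gauge fields, and are consistent with this. Note also that (\ref{cmb}) bounds the primordial spectrum. A stiff era after the final reheating can still raise the present energy density in gravity waves, through the transfer function.

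Two questions remain open. First, (\ref{main}) is necessary but not sufficient for a function to be a rollercoaster form factor. For instance it does not by itself enforce $F>0$. We have found all the homogeneous linear constraints on $1-F$, but only some of the nonlinear ones. Second, for the curvature perturbation of a single canonical field the role of $b$ is played by $1/z$, where $z=a\dot\phi/H$. The NEC does not make $1/z$ convex, and the scalar spectrum can indeed be enhanced. Bounds on it will need input from the matter sector.

\section{Summary}

We have shown that the NEC alone makes the tensor form factor of any rollercoaster the Fourier transform of a spherically symmetric probability distribution. This rules out any enhancement over the first plateau, and gives optimal limits on how far the spectrum can recover from a dip. The stairway of \cite{DK} holds for any number of stages and any equations of state, in the ranges and with the errors given by (\ref{tread}). Outside those ranges the horizon crossing rule can fail badly, but the smoothed spectrum still obeys (\ref{riser}) and its tilt is still red. A measured primordial tensor spectrum which violated one of these constraints would exclude vacuum fluctuations on all such backgrounds as its sole origin.

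\end{document}
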